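\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\partial_{r}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\s}{\sigma}

\begin{document}
\title{A short proof of Serrin's type rigidity in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farina and Roncoroni on Serrin's overdetermined problem in warped product manifolds. The proof consists in taking the divergence of one vector field which vanishes on the boundary. It needs neither the Pohozaev identity nor the maximum principle.
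\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of J. Serrin \cite{Serrin} contains the following statement: \textit{a bounded $C^2$ domain $\Omega\subset\mathbb{R}^n$ is a ball as soon as the solution of $\Delta u=-1$ in $\Omega$, $u=0$ on $\partial\Omega$, has constant normal derivative.} Serrin obtained it by moving planes. H. Weinberger \cite{Weinberger} found a second proof, in which the maximum principle for an auxiliary function, the $P$-function, is combined with the Pohozaev identity.

Both methods have been carried over to the hyperbolic space and to the hemisphere, the first in \cite{KP,Molzon} and the second in \cite{CV}. In the second approach the natural problem on an $n$-dimensional manifold is
\begin{equation}\label{pb}
\begin{cases}
\Delta u+nku=-1 &\mbox{in } \Omega,\\
u>0 &\mbox{in } \Omega,\\
u=0,\quad |\nabla u|=c &\mbox{on } \partial\Omega,
\end{cases}
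\end{equation}
where $k$ and $c$ are constants. After a result on model manifolds in \cite{Ron}, A. Farina and A. Roncoroni \cite{FR} studied \eqref{pb} in the following class of spaces, and their work was extended to manifolds with a conformal vector field in \cite{FRS,AFM}.

\begin{definition}
Let $n\geq2$. Given an open interval $I$, a smooth function $\s:I\to(0,\infty)$ and a connected Riemannian manifold $(N,g_N)$ of dimension $n-1$ without boundary, the associated warped product manifold is
$$
M=I\times N,\qquad g=dr\otimes dr+\s^2(r)g_N .
$$
A model manifold is obtained by taking $I=[0,b)$ and the unit sphere $N=\mathbb{S}^{n-1}$, and collapsing $\{r=0\}$ to a point $o$, the pole. In this case $\s(0)=0$, $\s'(0)=1$, and all derivatives of $\s$ of even order vanish at $0$. Completeness is never assumed.
\end{definition}

Our aim is to give a simpler proof of the main theorem of \cite{FR}, which reads as follows. (We refer throughout to the arXiv version of \cite{FR}, where Theorems 2, 3 and 4 correspond to the theorems with the same numbers below.)

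\begin{theorem}\label{main}
Let $(M,g)$ be a warped product manifold such that, for some $k\in\mathbb{R}$,
\begin{equation}\label{ricci}
\ric_M\geq(n-1)kg
\end{equation}
and
\begin{equation}\label{sigma}
\s''+k\s=0,\qquad \s'\geq0,\qquad \s'\not\equiv0\qquad\text{on } I .
\end{equation}
Let $\Omega\subset M$ be a domain (a connected open set) with compact closure and $C^1$ boundary, and suppose that $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ solves \eqref{pb}. Then $\Omega$ is a metric ball and $u$ is a function of the distance from its center.
\end{theorem}

In \cite{FR} the solutions of $\s''+k\s=0$ are listed explicitly. A lower bound on $\ric_N$ is also assumed there, which we shall not need.

The same computation covers the two companion results of \cite{FR}, in which the equation for $\s$ is replaced by a compatibility condition.

\begin{theorem}\label{second}
Let $(M,g)$ be a warped product manifold satisfying \eqref{ricci}, and let $\Omega$ and $u$ be as in Theorem \ref{main}. Suppose that $\s'\geq0$ and $\s'\not\equiv0$ in $\Omega$, and that
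\begin{equation}\label{comp}
\int_\Omega\left(k\s'+\frac{(\s''\s^{n-1})'}{n\s^{n-1}}\right)u^2\geq0 .
\end{equation}
Then $\Omega$ is a metric ball and $u$ is a function of the distance from its center.
\end{theorem}

\begin{theorem}\label{third}
Let $(M,g)$ be a model manifold satisfying \eqref{ricci} and $\s'\geq0$, and let $\Omega$ and $u$ be as in Theorem \ref{main}. Suppose that $o\in\Omega$ and that \eqref{comp} holds. Then $\Omega$ is a metric ball $B(p,R)$ and, with $t=d(p,\cdot)$,
\begin{equation}\label{explicit}
u=\begin{cases}
\frac{1}{nk}\left(\frac{\cosh(\sqrt{-k}\,t)}{\cosh(\sqrt{-k}\,R)}-1\right) &\mbox{if } k<0,\\[4pt]
\frac{R^2-t^2}{2n} &\mbox{if } k=0,\\[4pt]
\frac{1}{nk}\left(\frac{\cos(\sqrt{k}\,t)}{\cos(\sqrt{k}\,R)}-1\right) &\mbox{if } k>0 .
\end{cases}
\end{equation}
Moreover, in $\Omega$ the function $\s(r)$ equals $\sinh(\sqrt{-k}\,r)/\sqrt{-k}$, $r$ or $\sin(\sqrt{k}\,r)/\sqrt{k}$, respectively.
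\end{theorem}

These two statements differ from those of \cite{FR} in one point each. In Theorem \ref{second} we ask that $\s'\not\equiv0$ in $\Omega$, and not just on $I$. In Theorem \ref{third} we do not claim that $p=o$. Remark \ref{examples} shows that both changes are necessary.

\medskip

Let us describe the argument. We set
\begin{equation}\label{notation}
h=\frac1n+ku,\qquad T=\nabla^2u+hg,\qquad E=\ric_M-(n-1)kg,\qquad P=|\nabla u|^2+\frac2nu+ku^2 .
\end{equation}
Thus $T$ is the traceless Hessian of $u$ and $P$ is the usual $P$-function. The goal is to show that $T\equiv0$. In \cite{FR} one proves that $P$ is subharmonic, applies the strong maximum principle, and excludes the alternative $P<c^2$ by means of a formula for $\Delta(\s\pr u)$, a Pohozaev-type identity and a weighted energy identity. We replace all these steps by the formula
\begin{equation}\label{oneline}
\dive\big(2u\,TZ+(c^2-P)Z\big)=2u\s'\big(|T|^2+E(\nabla u,\nabla u)\big),\qquad Z=\s'\nabla u+h\s\pr .
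\end{equation}
The field on the left vanishes on $\partial\Omega$ and the right-hand side is nonnegative, so Theorem \ref{main} takes a single integration, with no boundary term. The maximum principle is used only for Theorems \ref{second} and \ref{third}.

The idea of showing that a weighted integral of $|T|^2$ vanishes is not ours. In $\mathbb{R}^n$ it goes back to Payne and Schaefer \cite{PS}, and the integrated form of \eqref{oneline} is the identity of Magnanini and Poggesi \cite{MP}; see \cite{MMP} for a different pointwise version and \cite{BNST,AC} for other proofs by integral identities. In space forms such weighted integrals were used by Guo and Xia \cite{GX} and by Scheuer and Xia \cite{SX}. The closest result is \cite[Theorem B]{AF}, where Andrade and Freitas obtain the integral identity on Einstein manifolds; the normal component of $Z$ appears in their boundary term. (The manifolds of Theorem \ref{main} need not be Einstein.) The proofs in \cite{MP,SX} still pass through a Pohozaev identity. Our contribution is the observation that $Z$ is divergence free and can be paired directly with $T$, which makes \eqref{oneline} a consequence of the product rule. Pairing a traceless tensor with a conformal field, as we do for Theorem \ref{second}, is familiar from Schoen's version of the Pohozaev identity \cite{Schoen}.

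\medskip

\noindent{\bf Organization of the paper.} Section \ref{prel} contains an Obata-type lemma and the divergence identity, both valid on any Riemannian manifold. The three theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

In this section $(M,g)$ is a connected $n$-dimensional Riemannian manifold, possibly incomplete, and $\Omega\subset M$ is a domain with compact closure and nonempty boundary.

\subsection{An Obata-type result}

The next statement is \cite[Lemma 6]{FR}, and we restrict $u$ to geodesics as is done there. The appendix of \cite{FR} on the existence of minimizing geodesics is avoided by a well-known way of making a metric complete (see \cite{Gordon}).

\begin{lemma}\label{obata}
Let $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, and suppose that $\nabla^2u=-(\frac1n+ku)g$ in $\Omega$. Then $\Omega$ is a metric ball $B(p,R)$ and $u$ is given by \eqref{explicit}.
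\end{lemma}

\begin{proof}
Let $p\in\Omega$ be a maximum point of $u$ and let $R=d(p,\partial\Omega)>0$. A path from $p$ cannot leave $\Omega$ without meeting $\partial\Omega$. Hence $B(p,R)\subset\Omega$, and neither $R$ nor $\min\{d(p,\cdot),R\}$ depends on the metric outside $\overline\Omega$. We may therefore assume that $g$ is complete. Indeed, if $f:M\to\mathbb{R}$ is smooth, proper and zero near $\overline\Omega$, then $g+df\otimes df$ agrees with $g$ near $\overline\Omega$, and it is complete because it makes the proper function $f$ Lipschitz.

Let $y$ be the solution of
$$
y''=-\tfrac1n-ky,\qquad y(0)=u(p),\qquad y'(0)=0 .
$$
If $d(p,x)\leq R$, the Hopf--Rinow theorem gives a unit speed minimizing geodesic $\gamma$ from $p$ to $x$. It lies in $\Omega$ except possibly for its endpoint, and $u\circ\gamma$ solves the same Cauchy problem as $y$. So
$$
u(x)=y(d(p,x))\qquad\text{whenever } d(p,x)\leq R .
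$$
Choosing for $x$ a point of $\partial\Omega$ nearest to $p$, we find $y(R)=0$. Then $u$ vanishes on the sphere $\{d(p,\cdot)=R\}$, which therefore does not meet $\Omega$. Since $\Omega$ is connected, $\Omega=B(p,R)$. Solving the equation for $y$ with $y'(0)=y(R)=0$ gives \eqref{explicit}.
\end{proof}

\subsection{A divergence identity}

We use the notation \eqref{notation} and identify $T$ with a symmetric endomorphism of the tangent bundle. For a vector field $Z$ we write $\langle T,\nabla Z\rangle=\sum_iT(e_i,\nabla_{e_i}Z)$, where $\{e_i\}$ is an orthonormal frame.

\begin{proposition}\label{identity}
Let $\partial\Omega$ be of class $C^1$ and let $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ solve \eqref{pb}. Then
\begin{equation}\label{basic}
\tr T=0,\qquad \nabla P=2T\nabla u,\qquad \dive T=E(\nabla u,\cdot),
\end{equation}
and every vector field $Z$ of class $C^1(\overline\Omega)$ satisfies
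\begin{equation}\label{integral}
\int_\Omega\Big\{2u\big(\langle T,\nabla Z\rangle+E(\nabla u,Z)\big)+(c^2-P)\dive Z\Big\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
The first formula in \eqref{basic} is the equation for $u$, and the second follows by differentiating $P$. For the third, the Ricci identity $\dive\nabla^2u=d\Delta u+\ric_M(\nabla u,\cdot)$ gives
$$
\dive T=-nk\,du+\ric_M(\nabla u,\cdot)+k\,du=E(\nabla u,\cdot).
$$
Now let $Y=2u\,TZ+(c^2-P)Z$. By the product rule,
$$
\dive Y=2T(\nabla u,Z)+2u\big(\langle T,\nabla Z\rangle+(\dive T)(Z)\big)-g(\nabla P,Z)+(c^2-P)\dive Z .
$$
By \eqref{basic} the terms $2T(\nabla u,Z)$ and $g(\nabla P,Z)$ cancel, and what remains is the integrand in \eqref{integral}. On $\partial\Omega$ we have $u=0$ and $P=c^2$, so $Y=0$ there, and the divergence theorem gives \eqref{integral}.\footnote{It is enough that $Y\in C^1(\Omega)\cap C^0(\overline\Omega)$ with $\dive Y$ bounded. Cut $Y$ off in the $\varepsilon$-neighborhood of $\partial\Omega$. This set has volume $O(\varepsilon)$, the gradient of the cut-off is $O(1/\varepsilon)$, and $Y=o(1)$ there.}
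\end{proof}

\section{Proof of Theorems \ref{main}, \ref{second} and \ref{third}}\label{proofs}

Warped product and model manifolds are connected and noncompact, so $\partial\Omega\neq\emptyset$ and Section \ref{prel} applies. Let $X=\s\pr$. The standard formulas for the connection and the Ricci tensor of a warped product (see \cite[Chapter 7]{ONeill}) give, for every tangent vector $V$,
\begin{equation}\label{warped}
\nabla_VX=\s'V,\qquad E(X,V)=-(n-1)(\s''+k\s)\,g(\pr,V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Z=\s'\nabla u+hX$. By \eqref{sigma} we have $\nabla\s'=-kX$, while $\nabla h=k\nabla u$. Hence
$$
\nabla_VZ=\s'\,TV+k\big(g(\nabla u,V)X-g(X,V)\nabla u\big).
$$
The last term is a skew-symmetric operator applied to $V$, and $T$ is symmetric and traceless. Therefore
$$
\dive Z=0,\qquad \langle T,\nabla Z\rangle=\s'|T|^2 .
$$
Moreover $E(X,\cdot)=0$ by \eqref{sigma} and \eqref{warped}. So \eqref{integral} becomes
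$$
\int_\Omega u\s'\big(|T|^2+E(\nabla u,\nabla u)\big)=0 .
$$
Here $u>0$ and $E\geq0$. Also $\s'>0$, because a nonnegative, nontrivial solution of $w''+kw=0$ on an open interval has no zero (it would be a double zero). Thus $T\equiv0$, and Lemma \ref{obata} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
This time take $Z=X$. Since $\dive X=n\s'$ and $\langle T,\nabla X\rangle=\s'\tr T=0$, formulas \eqref{integral} and \eqref{warped} give
$$
n\int_\Omega\s'(c^2-P)=(n-1)\int_\Omega(\s''+k\s)\,\pr(u^2)=-(n-1)\int_\Omega u^2\dive\big((\s''+k\s)\pr\big).
$$
The last divergence equals $nk\s'+\s^{1-n}(\s''\s^{n-1})'$, so \eqref{comp} says precisely that
\begin{equation}\label{sign}
\int_\Omega\s'(c^2-P)\leq0 .
\end{equation}
On the other hand, by \eqref{basic},
$$
\tfrac12\Delta P=\dive(T\nabla u)=|T|^2+E(\nabla u,\nabla u)\geq0 ,
$$
and $P=c^2$ on $\partial\Omega$. By the strong maximum principle, either $P<c^2$ in $\Omega$ or $P\equiv c^2$. The first case contradicts \eqref{sign}, as $\s'\geq0$ and $\s'\not\equiv0$ in $\Omega$. Hence $\Delta P\equiv0$, so $T\equiv0$ and Lemma \ref{obata} applies.
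\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
The function $\s'$ and the field $X$ are smooth across the pole. So is the field $(\s''+k\s)\pr$, which by \eqref{warped} is a constant multiple of the field dual to $E(X,\cdot)$. Since $o\in\Omega$ and $\s'(0)=1$, the previous proof applies unchanged. It gives $T\equiv0$, $\Omega=B(p,R)$ and \eqref{explicit}.

It remains to find $\s$. In $\Omega\setminus\{o\}$, by \eqref{basic} and \eqref{warped},
$$
0=(\dive T)(X)=-(n-1)(\s''+k\s)\,\pr u,\qquad \pr^2u=\nabla^2u(\pr,\pr)=-h .
$$
We have $h>0$: for $k\geq0$ because $u>0$, and for $k<0$ by \eqref{explicit}. So $\pr u$ does not vanish identically on any open set, and by continuity $\s''+k\s=0$ on $r(\Omega)$. This set is an interval containing $0$, and the conditions $\s(0)=0$, $\s'(0)=1$ determine $\s$ on it.
\end{proof}

\begin{remark}[On the statements of Theorems \ref{second} and \ref{third}]\label{examples}
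{\rm
In Theorem \ref{second} it is not enough to assume $\s'\not\equiv0$ on $I$. Let $k=0$, $I=(0,\infty)$ and $N=\mathbb{S}^{n-1}$, and let $\s$ be smooth, positive, concave and nonconstant, with $0\leq\s'\leq1$ and $\s=1$ on $[2,\infty)$. The eigenvalues of $\ric_M$ are $-(n-1)\s''/\s$ and $-\s''/\s+(n-2)(1-\s'^2)/\s^2$, so \eqref{ricci} holds. On $\Omega=(3,5)\times\mathbb{S}^{n-1}$ the function $u=\frac12(r-3)(5-r)$ solves \eqref{pb} with $c=1$, and the integrand in \eqref{comp} vanishes. But $\Omega$ is not a ball: a ball contained in $\Omega$ has radius at most $1$, so it cannot contain the whole slice $\{r\}\times\mathbb{S}^{n-1}$ through its center.

In Theorem \ref{third} the center need not be the pole. For $M=\mathbb{R}^n$, $\s(r)=r$ and $k=0$, every ball containing the origin satisfies all the hypotheses, whatever its center.}
\end{remark}

\end{document}
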